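# Lifting tilting modules to silting complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for every $n$, that a sincere $\tau_n$-rigid module which is tilting modulo its annihilator is $\tau_n$-tilting. Martínez and Mendoza proved this for $n\le 2$ and conjectured it in general. Our lifting theorem also covers non-sincere and infinitely generated modules over right perfect rings, and its converse holds over every ring. We deduce a common generalization of the Adachi–Iyama–Reiten and Auslander–Reiten bijections, remove a rank hypothesis from a theorem of Cao and Wei, and answer a question of Mao.

## 1. Introduction

Modules are right modules, and $n\ge1$. For a module $M$ over a ring $R$, we always write
$$I=\operatorname{ann}M,\qquad \Gamma=R/I .$$

An **$n$-presentation** of $M$ is a complex $\Sigma$ of projective modules in degrees $[-n,0]$ with $H^0\Sigma=M$ and $H^i\Sigma=0$ for $-n<i<0$. Put
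$$\mathcal D_\Sigma=\{X\in\operatorname{Mod}R:\operatorname{Hom}(\Sigma,X[i])=0\text{ for all }i>0\}.$$
We call $\Sigma$ **rigid** if $\operatorname{Add}M\subseteq\mathcal D_\Sigma$. It is **silting** if $\operatorname{Hom}(\Sigma,\Sigma^{(J)}[i])=0$ for all sets $J$ and all $i>0$, and $\operatorname{thick}(\operatorname{Add}\Sigma)=K^b(\operatorname{Proj}R)$.

An **$n$-quotient** of a class $\mathcal C$ is a module $X$ with an exact sequence $C_n\to\dots\to C_1\to X\to0$, where $C_i\in\mathcal C$. The classes of $n$-quotients of $\operatorname{Add}M$ and $\operatorname{add}M$ are denoted $\operatorname{Gen}_nM$ and $\operatorname{gen}_nM$.

Now let $\Lambda$ be an Artin algebra and $M\in\operatorname{mod}\Lambda$. Let $\Sigma_n(M)$ be the minimal projective resolution of $M$, truncated to degrees $[-n,0]$. Following [MM]:

- $M$ is **$\tau_n$-rigid** if $\operatorname{Hom}(M,\tau_nM)=0$ and $\operatorname{Ext}^i(M,M)=0$ for $0<i<n$. Equivalently, $\Sigma_n(M)$ is rigid [MM, Theorem 3.4].
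- $M$ is **$\tau_n$-tilting** if $\Sigma_n(M)$ is silting.

Let $Q_M$ be the sum of the indecomposable projectives $P$, one from each isomorphism class, with $\operatorname{Hom}(P,M)=0$. We call $M$ **support $\tau_n$-tilting** if $\Sigma_n(M)\oplus Q_M[n]$ is silting. (Some authors use these names for conditions that count summands. We do not.)

### Previous results

For $n=1$, the relation between silting complexes and tilting $\Gamma$-modules is developed in [AIR] and, for arbitrary rings, in [AMV]. A tensor-vanishing criterion is given in [CLZZ].

Martínez and Mendoza proved that, **for $n\le2$**, a sincere $\tau_n$-rigid module that is $n$-tilting over $\Gamma$ is $\tau_n$-tilting [MM, Theorem 6.10(b)]. They explain why their proof fails for $n\geq 3$, and state the general case as Conjecture 3.

Cao and Wei [CW, Proposition 4.2 and §5] studied finitely generated modules over Artin algebras. Their results show that $H^0$ of a silting $n$-presentation is $n$-tilting over $\Gamma$, which gives Conjectures 1 and 2 of [MM]. They obtain the passage from modules back to silting complexes **assuming a positive answer to the rank question**, which asks whether every presilting complex with the maximal number of summands is silting. That question has a negative answer in general; see [CT].

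Mao calls $M$ **$n$-silting** with respect to $\Sigma$ if $\mathcal D_\Sigma=\operatorname{Gen}_nM$, and asked whether $\Sigma$ must then be silting (see the introduction of [HHZ]). Hrbek, Hu and Zhu proved that silting $n$-presentations give $n$-silting modules. They answered Mao's question positively for hereditary rings and for commutative noetherian rings [HHZ].

### New results

**Theorem A.** Let $\Sigma$ be an $n$-presentation of a module $M$ over a ring $R$.

1. *(Descent.)* If $\Sigma$ is silting, then $M$ is an $n$-tilting $\Gamma$-module with projective resolution $\Sigma\otimes_R\Gamma$, and $\mathcal D_\Sigma=\operatorname{Gen}_nM$ is its tilting class.
2. *(Lifting.)* Suppose that $\Sigma$ is rigid and $M$ is a tilting $\Gamma$-module. Let $Q$ be a projective $R$-module such that
$$QI=Q,\quad\text{and every module }X\text{ with }XI=X\text{ lies in }\operatorname{Gen}Q.\tag{N}$$
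Then $\Sigma\oplus Q[n]$ is silting.

If $I$ is nilpotent, then $Q=0$ satisfies (N). If $R$ is right perfect, then some $Q=eR$ satisfies (N).

**Theorem B.** For an Artin algebra $\Lambda$ and $M\in\operatorname{mod}\Lambda$, the following are equivalent.

- (a) $M$ is support $\tau_n$-tilting.
- (b) $M$ is $\tau_n$-rigid and is a tilting $\Gamma$-module.
- (c) $M$ is $\tau_n$-rigid, and there is an exact sequence $0\to\Gamma\to M_0\to\dots\to M_n\to0$ with $M_i\in\operatorname{add}M$.
- (d) $M$ is an $n$-tilting $\Gamma$-module, and $\operatorname{Tor}_i^\Lambda(M,\Gamma)=0$ for $1\le i\le n$.

Moreover, $M$ is $\tau_n$-tilting if and only if it is sincere and satisfies these conditions.

The implications from (a) and (c) to (b) are due to [CW]. The main new assertion is that each of (b), (c), (d) implies (a). This proves Conjecture 3 of [MM], without its bound on $\operatorname{pd}_\Gamma M$. It also makes the correspondence theorem [MM, Theorem 7.6] unconditional.

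**Theorem C.** For an Artin algebra $\Lambda$, the map $M\mapsto\operatorname{gen}_nM$ is a bijection from isomorphism classes of basic support $\tau_n$-tilting modules to functorially finite full additive subcategories $\mathcal C\subseteq\operatorname{mod}\Lambda$ such that:

- (C1) $\mathcal C$ is closed under summands, extensions and $n$-quotients;
- (C2) every quotient of a module in $\mathcal C$ embeds in a module in $\mathcal C$;
- (C3) for $X,Y\in\mathcal C$ and $2\le i\le n$, each element of $\operatorname{Ext}^i_\Lambda(X,Y)$ is killed by some monomorphism $Y\to Y'$ with $Y'\in\mathcal C$.

For $n=1$ this is the bijection of [AIR] with functorially finite torsion classes. For subcategories containing the injectives, (C2) and (C3) are automatic, and one recovers the bijection of [AR] for $n$-tilting modules.

**Theorem D.** Mao's question has a negative answer for every $n\ge2$. More precisely:

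1. Over any ring, a $2$-silting module is $2$-tilting over $\Gamma$. Over a right perfect ring it has a silting $2$-presentation, although the given presentation need not be silting.
2. For every $n\ge3$, there is a sincere finite-dimensional $n$-silting module over a radical square zero algebra that has no silting $n$-presentation.

Finally, Section 7 disproves and repairs the criterion for being tilting in [MM, Theorem 5.8(h)].

## 2. Preliminaries

A module $T$ over a ring $\Gamma$ is **$n$-tilting** if $\operatorname{pd}T\le n$, $\operatorname{Ext}^{>0}(T,T^{(J)})=0$ for all $J$, and $\Gamma$ has a finite coresolution by modules in $\operatorname{Add}T$. It is **tilting** if it is $n$-tilting for some $n$. We write
$$T^{\perp_\Gamma}=\{X\in\operatorname{Mod}\Gamma:\operatorname{Ext}_\Gamma^{>0}(T,X)=0\}.$$
We use the following known facts.

**(F1)** $T$ is $n$-tilting if and only if $T^{\perp_\Gamma}=\operatorname{Gen}_nT$ [Baz, Theorem 3.11].

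**(F2)** If $T$ is $n$-tilting, the coresolution of $\Gamma$ can be chosen of length $n$. Indeed, its cosyzygies $N_j$ have projective dimension at most $n$ and satisfy $\operatorname{Ext}^{>0}(N_j,\operatorname{Add}T)=0$. Hence $\operatorname{Ext}^1(N_{n+1},N_n)\cong\operatorname{Ext}^{n+1}(N_{n+1},\Gamma)=0$, so $N_n\in\operatorname{Add}T$.

**(F3)** For finitely generated modules and complexes over an Artin algebra, our definitions of tilting and silting agree with the usual ones, which use $\operatorname{add}$ and $K^b(\operatorname{proj})$. For complexes, this holds because a compact object in the localizing subcategory generated by a compact $\Sigma$ lies in $\operatorname{thick}\Sigma$ [Ne]. For modules, use in addition that a finitely generated module is tilting if and only if its minimal projective resolution is silting [We, Corollary 3.7].

**(F4)** Over an Artin algebra $\Gamma$, the map $T\mapsto T^{\perp_\Gamma}\cap\operatorname{mod}\Gamma$ is a bijection from basic tilting modules in $\operatorname{mod}\Gamma$ to those summand-closed, covariantly finite, coresolving subcategories by which every module has a finite coresolution [AR, Theorem 5.5]. These subcategories are also contravariantly finite [KS].

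Write $\overline Y=Y\otimes_R\Gamma$. For a complex $Y$ and a $\Gamma$-module $X$, we have an equality of complexes $\operatorname{Hom}_R(Y,X)=\operatorname{Hom}_\Gamma(\overline Y,X)$. Morphisms out of a bounded complex of projectives are the same in the homotopy category and in the derived category.

**Lemma 2.1.** Let $\Sigma$ be an $n$-presentation of $M$.

1. Let $Y$ be a bounded complex of projectives in degrees $\ge-n$. Then
$$\operatorname{Hom}(Y,\Sigma^{(J)}[i])\to\operatorname{Hom}(Y,M^{(J)}[i])$$
is surjective for $i=0$ and bijective for $i>0$. In particular, $\Sigma$ is rigid if and only if $\operatorname{Hom}(\Sigma,\Sigma^{(J)}[i])=0$ for all $J$ and all $i>0$.
2. $\mathcal D_\Sigma$ is closed under products, summands, extensions and $n$-quotients. If $X$ is a quotient of a module in $\mathcal D_\Sigma$, then $\operatorname{Hom}(\Sigma,X[i])=0$ for $i\ge n$.
3. $\operatorname{Ext}^i_R(\operatorname{Add}M,\mathcal D_\Sigma)=0$ for $1\le i\le n$.
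4. Suppose that $\Sigma$ is rigid and $\mathcal D_\Sigma\subseteq\operatorname{Gen}M$. Then every $X\in\mathcal D_\Sigma$ has an exact sequence $0\to X'\to M^{(J)}\to X\to0$ with $X'\in\mathcal D_\Sigma$, and $\mathcal D_\Sigma=\operatorname{Gen}_nM$. If $M$ and $X$ are finitely generated over an Artin algebra, $J$ can be taken finite.

*Proof.* (1) Put $K=H^{-n}\Sigma^{(J)}$. Apply $\operatorname{Hom}(Y,-)$ to the triangle $K[n]\to\Sigma^{(J)}\to M^{(J)}\to K[n+1]$, and note that $\operatorname{Hom}(Y,K[j])=0$ for $j>n$.

(2) The first three closure properties are clear. If $0\to X'\to C\to X\to0$ is exact and $C\in\mathcal D_\Sigma$, then $\operatorname{Hom}(\Sigma,X[i])\cong\operatorname{Hom}(\Sigma,X'[i+1])$ for $i>0$. The other claims follow, since $\operatorname{Hom}(\Sigma,-[i])$ vanishes on modules for $i>n$.

(3) Extend $\Sigma$ to a projective resolution. Then $\operatorname{Ext}^i(M,X)\to\operatorname{Hom}(\Sigma,X[i])$ is bijective for $i<n$ and injective for $i=n$.

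(4) Choose $M^{(J)}\to X$ inducing a surjection on $\operatorname{Hom}(M,-)$. It is onto because $X\in\operatorname{Gen}M$. Since $\operatorname{Hom}(\Sigma,-)=\operatorname{Hom}(M,-)$ on modules, the long exact sequence puts its kernel in $\mathcal D_\Sigma$. Iterating gives $\mathcal D_\Sigma\subseteq\operatorname{Gen}_nM$, and (2) gives the reverse inclusion. ∎

## 3. Descent

**Lemma 3.1.** Suppose that $\mathcal D_\Sigma$ contains all injective $\Gamma$-modules. Then $\overline\Sigma$ is a projective resolution of $M$ over $\Gamma$, and $\mathcal D_\Sigma\cap\operatorname{Mod}\Gamma=M^{\perp_\Gamma}$. If also $\mathcal D_\Sigma=\operatorname{Gen}_nM$, then $M$ is $n$-tilting over $\Gamma$.

*Proof.* For an injective cogenerator $E$ of $\operatorname{Mod}\Gamma$ and $i>0$, we have
$$\operatorname{Hom}_\Gamma(H^{-i}\overline\Sigma,E)=\operatorname{Hom}(\Sigma,E[i])=0.$$
So $\overline\Sigma$ resolves $M$, and $\operatorname{Hom}(\Sigma,X[i])=\operatorname{Ext}^i_\Gamma(M,X)$ for every $\Gamma$-module $X$. The last claim follows from (F1), since $\operatorname{Gen}_nM\subseteq\operatorname{Mod}\Gamma$. ∎

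**Proof of Theorem A(1).** Put
$$\mathcal U=\{U\in D(R):\operatorname{Hom}(\Sigma,U[i])=0\text{ for all }i>0\}.$$

*Step 1: if $U\in\mathcal U$, then $H^{>0}U=0$ and $H^0U\in\operatorname{Gen}M$.* This is standard (compare [We], [HHZ]), and we include the argument. Complete the canonical map, with $J=\operatorname{Hom}(\Sigma,U)$, to a triangle
$$U'\to\Sigma^{(J)}\to U\to U'[1].$$
Then $U'\in\mathcal U$, and $H^iU\cong H^{i+1}U'$ for $i>0$.

Consider the objects $Y$ for which there is an integer $c$ with $\operatorname{Hom}(Y,\mathcal U[j])=0$ for all $j>c$. They form a thick subcategory containing $\operatorname{Add}\Sigma$, hence containing $R$. So the cohomology of the objects of $\mathcal U$ is uniformly bounded above. Iterating $U\mapsto U'$ now gives $H^{>0}U=0$. In particular $H^1U'=0$, so $M^{(J)}\to H^0U$ is onto.

By Lemma 2.1(4), we obtain $\mathcal D_\Sigma=\operatorname{Gen}_nM$.

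*Step 2: every injective $\Gamma$-module $E$ satisfies $\operatorname{Hom}(\Sigma,E[i])=0$ for $i\ge n$.* Since $M$ is faithful over $\Gamma$, every free $\Gamma$-module embeds in a product of copies of $M$. A surjection from a free $\Gamma$-module to $E$ extends to this product. Now apply Lemma 2.1(2). This step uses only that $M\in\mathcal D_\Sigma$.

*Step 3: $E\in\mathcal D_\Sigma$.* Put $U_{n-1}=E$. For $j=n-1,\dots,1$, form the triangle on the canonical map
$$\Sigma^{(J_j)}[-j]\to U_j\to U_{j-1}\to\Sigma^{(J_j)}[1-j],\qquad J_j=\operatorname{Hom}(\Sigma[-j],U_j).$$
By Step 2 and the long exact sequences, $\operatorname{Hom}(\Sigma,U_j[i])=0$ for $i>j$. Thus $U_0\in\mathcal U$.

For $0<j<n$ we have $H^{-j}\Sigma=0$, so $H^0U_j\to H^0U_{j-1}$ is injective. By Step 1 there is a truncation morphism $U_0\to H^0U_0$, and $H^0U_0$ is a $\Gamma$-module. The composite $E\to U_0\to H^0U_0$ is therefore a monomorphism of $\Gamma$-modules, and it splits. Hence $E$ is a retract of $U_0$, and $E\in\mathcal D_\Sigma$.

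Lemma 3.1 completes the proof. ∎

For finitely generated modules over Artin algebras, the implication (iii)⇒(i) below is essentially [CW, Proposition 4.2]. Our proof works over any ring.

**Proposition 3.2.** For a rigid $n$-presentation $\Sigma$ of $M$, the following are equivalent.

- (i) $M$ is tilting over $\Gamma$.
- (ii) $M$ is $n$-tilting over $\Gamma$, with projective resolution $\overline\Sigma$.
- (iii) There is an exact sequence $0\to\Gamma\to M_0\to\dots\to M_n\to0$ with $M_j\in\operatorname{Add}M$.

*Proof.* (i)⇒(ii). Choose $m\ge n$ such that $M$ is $m$-tilting. By (F1), the injective $\Gamma$-modules lie in $\operatorname{Gen}_mM\subseteq\operatorname{Gen}_nM\subseteq\mathcal D_\Sigma$. Apply Lemma 3.1.

(ii)⇒(iii) is (F2).

(iii)⇒(i). Break the sequence into short exact sequences $0\to N_j\to M_j\to N_{j+1}\to0$, with $N_0=\Gamma$ and $N_n=M_n$. For $M'\in\operatorname{Add}M$ and $1\le j\le n$, Lemma 2.1(3) and dimension shifting give
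$$\operatorname{Ext}^1_R(N_j,M')\hookrightarrow\operatorname{Ext}_R^{n-j+1}(N_n,M')=0.$$
So the sequence remains exact under $\operatorname{Hom}(-,M')$.

Work in the homotopy category $K(\operatorname{Mod}\Gamma)$. Let $\mathcal M=K^b(\operatorname{Add}M)$, and let $\mathcal A$ consist of the acyclic complexes $A$ with $\operatorname{Hom}(A,\mathcal M)=0$. Both are triangulated subcategories and $\operatorname{Hom}(\mathcal A,\mathcal M)=0$. Hence the class of extensions $\mathcal A*\mathcal M$ is triangulated.

By the previous paragraph and its direct sums, $\mathcal A*\mathcal M$ contains all free modules. Every projective module is the cokernel of a split monomorphism of free modules, so $\mathcal A*\mathcal M$ contains $K^b(\operatorname{Proj}\Gamma)$. It therefore contains the cone $C$ of $\overline\Sigma\to M$.

Rigidity says that $\operatorname{Hom}(C,\mathcal M)=0$. In a triangle $A\to C\to B\to A[1]$ with $A\in\mathcal A$ and $B\in\mathcal M$, the second map thus vanishes. So $C$ is a retract of $A$, and is acyclic. Hence $\overline\Sigma$ resolves $M$. Rigidity now gives $\operatorname{Ext}^{>0}_\Gamma(M,M^{(J)})=0$, and (i) follows. ∎

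## 4. Lifting

As in [MM, Theorem 6.10], we lift a coresolution of $\Gamma$ one map at a time and take cones. The obstacle described in [MM, Remark 6.11] is that the cones extend below degree $-n$, so the next map need not lift. We show that the extra terms can always be removed.

In this section $Q$ satisfies (N). Thus $\overline{Q'}=0$ for all $Q'\in\operatorname{Add}Q$.

**Lemma 4.1.** Let $f:Z\to W$ be a map of projective $R$-modules such that $\overline f$ is a split monomorphism. Then there is a map $g:Z\to Q'$, with $Q'\in\operatorname{Add}Q$, such that $\binom fg:Z\to W\oplus Q'$ is a split monomorphism.

*Proof.* Let $\mathfrak a\subseteq\operatorname{End}Z$ be the ideal of maps that factor through $\operatorname{Add}Q$. We claim that every $u\in\operatorname{End}Z$ with $\overline u=1$ is invertible modulo $\mathfrak a$.

The cokernel $X$ of $u$ satisfies $XI=X$. By (N) and projectivity, there is a map $p:Q''\to Z$, with $Q''\in\operatorname{Add}Q$, such that $(u,p):Z\oplus Q''\to Z$ is onto. A splitting gives $us+pt=1$. So $s$ is a right inverse of $u$ modulo $\mathfrak a$, and $\overline s=1$. The same argument gives a right inverse of $s$ modulo $\mathfrak a$. Thus $s$, and hence $u$, is invertible modulo $\mathfrak a$.

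Now lift a retraction of $\overline f$ to a map $h:W\to Z$, and apply the claim to $u=hf$. We obtain $shf+qg=1$ for some maps $Z\xrightarrow{g}Q'\xrightarrow{q}Z$ with $Q'\in\operatorname{Add}Q$. ∎

**Lemma 4.2.** Let $\mathcal T\subseteq K^b(\operatorname{Proj}R)$ be a thick subcategory containing $\operatorname{Add}Q$, and let $Y$ be a bounded complex of projectives.

1. Suppose that $\overline Y$ is homotopy equivalent to a complex in degrees $\ge b$. Then there is a bounded complex of projectives $Y'$ in degrees $\ge b$ such that $\overline{Y'}\simeq\overline Y$, and $Y'\in\mathcal T$ if and only if $Y\in\mathcal T$.
2. If $\overline Y\simeq0$, then $Y\in\mathcal T$.

*Proof.* (1) Suppose that the lowest degree of $Y$ is $a<b$. The identity in degree $a$ defines a chain map $\overline Y\to\overline{Y^a}[-a]$, which is null-homotopic by hypothesis. So $\overline{d^a}$ is a split monomorphism. Choose $g:Y^a\to Q'$ as in Lemma 4.1, and form the complex
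$$Y''=\Bigl(0\to Y^a\xrightarrow{\binom{d^a}{g}}Y^{a+1}\oplus Q'\xrightarrow{(d^{a+1},\,0)}Y^{a+2}\to\cdots\Bigr).$$
There is a termwise split exact sequence $0\to Q'[-a-1]\to Y''\to Y\to0$. Hence $\overline{Y''}=\overline Y$, and $Y''\in\mathcal T$ if and only if $Y\in\mathcal T$.

The first differential of $Y''$ is a split monomorphism. Removing a contractible summand therefore leaves a complex in degrees $\ge a+1$. Repeat until the lowest degree is at least $b$.

(2) Suppose that $Y$ lies in degrees $\le c$, and apply the construction with $b=c$. It creates no terms above degree $c$, so it ends with a single projective module $Z$ in degree $c$, with $\overline Z=0$. By (N), $Z\in\operatorname{Gen}Q$. As $Z$ is projective, $Z\in\operatorname{Add}Q\subseteq\mathcal T$. ∎

**Proof of Theorem A(2).** Since $\operatorname{Hom}(Q,M^{(J)})=0$, the complex $\Sigma\oplus Q[n]$ is a rigid $n$-presentation of $M$. By Lemma 2.1(1), it remains to show that
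$$\mathcal T=\operatorname{thick}\operatorname{Add}(\Sigma\oplus Q[n])$$
contains every free $R$-module. By Proposition 3.2, $\overline\Sigma\to M$ is a quasi-isomorphism and $\operatorname{pd}_\Gamma M\le n$.

Call $Y\in K^b(\operatorname{Proj}R)$ a *lift* of a $\Gamma$-module $N$ if $\overline Y\cong N$ in $D(\Gamma)$.

**Claim.** If there is an exact sequence $0\to N\to M^{(J_1)}\to\dots\to M^{(J_r)}\to0$, then every lift $Y$ of $N$ lies in $\mathcal T$.

We use induction on $r$. If $r=0$, then $\overline Y$ is a bounded acyclic complex of projectives, and Lemma 4.2(2) applies.

Let $r>0$, and write $0\to N\xrightarrow{\iota}M^{(J_1)}\to N'\to0$. Modules of projective dimension at most $n$ are closed under kernels of epimorphisms, so $\operatorname{pd}_\Gamma N\le n$. Thus $\overline Y$ is homotopy equivalent to a complex in degrees $[-n,0]$. By Lemma 4.2(1), we may assume that $Y$ lies in degrees $\ge-n$.

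The morphism $\overline Y\cong N\xrightarrow{\iota}M^{(J_1)}$ corresponds by adjunction to a morphism $Y\to M^{(J_1)}$. By Lemma 2.1(1), the latter lifts to
$$\varphi:Y\to\Sigma^{(J_1)}.$$
Under the isomorphisms $\overline Y\cong N$ and $\overline\Sigma^{(J_1)}\cong M^{(J_1)}$, the morphism $\overline\varphi$ is $\iota$. So the cone of $\varphi$ is a lift of $N'$, and it lies in $\mathcal T$ by induction. Since $\Sigma^{(J_1)}\in\mathcal T$, also $Y\in\mathcal T$. This proves the claim.

A free $R$-module $F$ is a lift of $\overline F$, which has a coresolution $0\to\overline F\to M_0\to\dots\to M_n\to0$ in $\operatorname{Add}M$. For a sufficiently large infinite set $J$, the module $L=M^{(J)}$ satisfies $M_j\oplus L\cong L$ for all $j$, by the Eilenberg swindle. Adding the complexes $L\xrightarrow{1}L$ in positions $(j,j+1)$, for $0\le j<n$, replaces every $M_j$ by a module isomorphic to $L$. The claim gives $F\in\mathcal T$. So $\Sigma\oplus Q[n]$ is silting.

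We finally check the assertions about (N). If $I$ is nilpotent, then $XI=X$ forces $X=0$.

Let $R$ be right perfect, with radical $\mathfrak r$. Then $R/\mathfrak r$ is semisimple, idempotents lift modulo $\mathfrak r$, and $X\mathfrak r=X$ forces $X=0$ [Bas]. Choose an idempotent $e$ whose image generates the ideal $(I+\mathfrak r)/\mathfrak r$. Then $eR=eI+e\mathfrak r$, so $eR=eI$. Also $I\subseteq ReR+\mathfrak r$. If $XI=X$, then $X'=X/XeR$ satisfies $X'\mathfrak r=X'$. Hence $X=XeR\in\operatorname{Gen}(eR)$. ∎

## 5. Artin algebras

**Proof of Theorem B.** For an idempotent $e$, the conditions $\operatorname{Hom}(e\Lambda,M)=0$, $e\in I$ and $eI=e\Lambda$ are equivalent. So $Q_M$ satisfies (N), by the last paragraph of Section 4.

Using (F3), Theorem A gives (a)⇔(b). Proposition 3.2 gives (c)⇒(b). The argument of (F2), applied to a coresolution in $\operatorname{add}M$, gives (b)⇒(c).

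Let $P$ be the minimal projective resolution of $M$ over $\Lambda$. If (b) holds, then by Proposition 3.2 the sequence
$$0\to\overline{P^{-n}}\to\dots\to\overline{P^0}\to M\to0\tag{5.1}$$
is exact. This gives (d).

Conversely, assume (d). The complex $\overline P$ has radical differentials and is exact in degrees $-1,\dots,-n$. Hence $\overline{P^{-n}}\to\dots\to\overline{P^0}$ is the beginning of the minimal projective resolution of $M$ over $\Gamma$. As $\operatorname{pd}_\Gamma M\le n$, the sequence (5.1) is exact. Therefore $\operatorname{Hom}(\Sigma_n(M),M[i])=\operatorname{Ext}^i_\Gamma(M,M)=0$ for $i>0$, which gives (b).

If $M$ is sincere, then $Q_M=0$, and (a) says that $M$ is $\tau_n$-tilting. Conversely, a $\tau_n$-tilting module is sincere by [MM, Theorem 5.7], and satisfies (b) by Theorem A(1). ∎

**Corollary 5.1.** If $M$ is $\tau_n$-tilting, then $\operatorname{pd}_\Gamma M=\min\{n,\operatorname{pd}_\Lambda M\}$. If $M$ is also $\tau_m$-rigid over $\Lambda$ for some $m\ne n$, then $M$ is a tilting $\Lambda$-module.

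*Proof.* The resolution (5.1) is minimal. Since $M$ is sincere, $\overline{P^{-j}}=0$ only if $P^{-j}=0$. This proves the formula.

If $M$ is $\tau_m$-rigid, it is $\tau_m$-tilting by Theorem B. The formulas for $m$ and $n$ then force $\operatorname{pd}_\Lambda M\le\min\{m,n\}$. Apply (F3). ∎

The case $m=n+1$ of the second statement is in [MM, Theorem 5.8].

We recall [CW, Definition 4.1]. For an exact sequence $\eta:\Lambda\to M_0\to\dots\to M_n\to0$ with $M_i\in\operatorname{add}M$, let $\mathcal E_\eta$ consist of the $X\in\operatorname{mod}\Lambda$ for which
$$0\to\operatorname{Hom}(M_n,X)\to\dots\to\operatorname{Hom}(\Lambda,X)\to0$$
is exact. The module $M$ is *$n$-AIR-tilting* if it has a finitely generated rigid $n$-presentation $\sigma$ and such a sequence $\eta$ with $M\in\mathcal E_\eta$. It is *strongly $n$-AIR-tilting* if these can be chosen with $\mathcal E_\eta=\mathcal D_\sigma\cap\operatorname{mod}\Lambda$. Cao and Wei proved the following assuming a positive answer to the rank question.

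**Corollary 5.2.** Over every Artin algebra, the $n$-AIR-tilting, strongly $n$-AIR-tilting and support $\tau_n$-tilting modules coincide.

*Proof.* Let $M$ be $n$-AIR-tilting. The complex $\Sigma_n(M)$ is a summand of $\sigma$, so it is rigid. The map $\Lambda\to M_0$ is a left $\operatorname{add}M$-approximation, so its kernel is $I$. Thus condition (c) of Theorem B holds.

Now let $M$ be support $\tau_n$-tilting. Take $\sigma=\Sigma_n(M)\oplus Q_M[n]$, and take $\eta$ from (c). By Theorem A(1),
$$\mathcal D_\sigma\cap\operatorname{mod}\Lambda=M^{\perp_\Gamma}\cap\operatorname{mod}\Gamma\subseteq\mathcal E_\eta.$$
The reverse inclusion holds because $\mathcal E_\eta\subseteq\operatorname{gen}_nM$ by [CW, Lemma 3.4]. ∎

**Proof of Theorem C.** Let $M$ be support $\tau_n$-tilting, and put $\Sigma=\Sigma_n(M)\oplus Q_M[n]$. Theorem A(1) and Lemma 2.1(4) give
$$\mathcal C:=\operatorname{gen}_nM=\mathcal D_\Sigma\cap\operatorname{mod}\Lambda=M^{\perp_\Gamma}\cap\operatorname{mod}\Gamma.$$
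By (F4), $\mathcal C$ is functorially finite in $\operatorname{mod}\Gamma$. The inclusion $\operatorname{mod}\Gamma\subseteq\operatorname{mod}\Lambda$ has both adjoints, so $\mathcal C$ is functorially finite in $\operatorname{mod}\Lambda$. Lemma 2.1(2) gives (C1), and injective envelopes over $\Gamma$ give (C2).

For (C3), it suffices to show that $\operatorname{Ext}^i_\Lambda(X,E)=0$ for $X\in\mathcal C$, $E$ injective over $\Gamma$, and $1\le i\le n$. Choose an exact sequence $0\to X'\to M'\to X\to0$ with $X'\in\mathcal C$ and $M'\in\operatorname{add}M$. By Lemma 2.1(3), $\operatorname{Ext}^i_\Lambda(M',E)=0$ in this range. The case $i=1$ follows because $\operatorname{Hom}(M',E)\to\operatorname{Hom}(X',E)$ is onto. For $i>1$, the group $\operatorname{Ext}^i_\Lambda(X,E)$ is a quotient of $\operatorname{Ext}^{i-1}_\Lambda(X',E)$, and induction applies.

The category $\mathcal C$ determines $I=\operatorname{ann}\mathcal C$, and then determines the basic module $M$ by (F4). So the map is injective.

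Conversely, let $\mathcal C$ be covariantly finite and satisfy (C1)–(C3). Put $\Gamma=\Lambda/\operatorname{ann}\mathcal C$. Some module in $\mathcal C$ is faithful over $\Gamma$, and so generates the injective cogenerator $D\Gamma$. By (C2), $D\Gamma$ embeds in a module of $\mathcal C\subseteq\operatorname{mod}\Gamma$. This embedding splits, so $D\Gamma\in\mathcal C$.

By (C1), $\mathcal C$ is closed under cokernels of monomorphisms and contains every $n$-th cosyzygy over $\Gamma$. By (F4), $\mathcal C=M^{\perp_\Gamma}\cap\operatorname{mod}\Gamma$ for a basic tilting $\Gamma$-module $M$. Since $\mathcal C$ contains the $n$-th cosyzygies, $\operatorname{pd}_\Gamma M\le n$. Since tilting modules are faithful, $\operatorname{ann}M=\operatorname{ann}\mathcal C$.

Every monomorphism from $D\Gamma$ to a module of $\mathcal C$ splits. Closure under extensions (for $i=1$) and (C3) (for $2\le i\le n$) therefore give
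$$0=\operatorname{Ext}^i_\Lambda(M,D\Gamma)\cong D\operatorname{Tor}^\Lambda_i(M,\Gamma).$$
By Theorem B, $M$ is support $\tau_n$-tilting. By the first paragraph, $\mathcal C=\operatorname{gen}_nM$. ∎

## 6. Proof of Theorem D

**Part (1).** Let $n=2$ and $\mathcal D_\Sigma=\operatorname{Gen}_2M$. Then $\Sigma$ is rigid. Let $E$ be an injective $\Gamma$-module. Step 2 in Section 3 gives $\operatorname{Hom}(\Sigma,E[2])=0$. Take a universal extension of $R$-modules
$$0\to E\to X\to M^{(J)}\to0,$$
so that the connecting map $\operatorname{Hom}(M,M^{(J)})\to\operatorname{Ext}^1_R(M,E)=\operatorname{Hom}(\Sigma,E[1])$ is onto. The long exact sequence gives $X\in\mathcal D_\Sigma\subseteq\operatorname{Mod}\Gamma$. So the extension splits, and $E\in\mathcal D_\Sigma$.

By Lemma 3.1, $M$ is $2$-tilting over $\Gamma$. If $R$ is right perfect, Theorem A(2) gives a silting presentation $\Sigma\oplus Q[2]$.

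The summand $Q[2]$ can be necessary. Let $\Lambda$ be the radical square zero algebra, over a field $k$, with an arrow $b:0\to1$ and a loop $\varepsilon$ at $1$. For $\Sigma=\Sigma_2(S_0)$ and a representation $X$, the complex $\operatorname{Hom}_\Lambda(\Sigma,X)$ is
$$X_0\xrightarrow{b}X_1\xrightarrow{\varepsilon}X_1 .$$
As $\varepsilon^2=0$, the last map is onto only if $X_1=0$. Hence $\mathcal D_\Sigma=\operatorname{Add}S_0=\operatorname{Gen}_2S_0$. But $S_0$ is not sincere, so $\Sigma$ is not silting.

**Part (2).** Put $m=n-1\ge2$. Let $\Lambda$ be the radical square zero $k$-algebra with vertex set $\mathbb Z/m\sqcup\{s\}$ and arrows
$$b_i:i\to i+1\quad(i\in\mathbb Z/m),\qquad a:0\to s.$$
For an arrow $c$, let $L_c$ be the two-dimensional representation on which $c$ acts nontrivially. Put
$$M=L_a\oplus\bigoplus_{i\ne1}L_{b_i},\qquad\Sigma=\Sigma_n(M).$$
Then $M$ is sincere and $\Gamma=\Lambda/(b_1)$.

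The modules $L_{b_i}$ with $2\le i<m$ are projective, and $L_{b_0}$ has the resolution $0\to P_s\to P_0$. Moreover, $\Omega^jL_a=S_j$ for $1\le j\le m$, and $\Omega^{n}L_a=S_1\oplus S_s$. So a representation $X$, of any dimension, lies in $\mathcal D_\Sigma$ if and only if $a$ is onto and the complex
$$X_0\xrightarrow{b_0}X_1\xrightarrow{b_1}X_2\to\dots\to X_m=X_0\xrightarrow{\binom{b_0}{a}}X_1\oplus X_s\to0$$
is exact except possibly at its first term.

Surjectivity of the last map makes both $a$ and $b_0$ surjective, and so forces $b_1=0$. Thus $X\in\mathcal D_\Sigma$ if and only if $b_1=0$ and
$$0\to X_2\to\dots\to X_m\to X_1\oplus X_s\to0$$
is exact. Splitting this exact sequence of vector spaces decomposes $X$ into copies of $L_{b_2},\dots,L_{b_{m-1}}$, $L_{b_0}$ and $L_a$. Conversely, all direct sums of these modules satisfy the condition. Hence $\mathcal D_\Sigma=\operatorname{Add}M$. By Lemma 2.1(2),
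$$\operatorname{Add}M\subseteq\operatorname{Gen}_nM\subseteq\mathcal D_\Sigma=\operatorname{Add}M,$$
so $M$ is $n$-silting.

The vertex $2\in\mathbb Z/m$ is a source in the quiver of $\Gamma$. So $S_2$ is an injective $\Gamma$-module, and it does not lie in $\operatorname{Gen}_nM=\operatorname{Add}M$. By Theorem A(1), $M$ has no silting $n$-presentation. ∎

In the notation of [MM], the module in part (2) satisfies $M^{\perp_{\tau_n}}=\operatorname{gen}_nM$. So for $n\ge3$ the converse of their Bazzoni-type result [MM, Theorem 4.2] fails even for sincere modules.

## 7. When is a $\tau_n$-tilting module tilting?

Theorem 5.8 of [MM] asserts that a $\tau_n$-tilting module with $\operatorname{Ext}^{n+1}_\Lambda(M,M)=0$ is tilting. This is false for every $n$, and no fixed finite number of vanishing conditions suffices.

**Proposition 7.1.** Let $A$ be a finite-dimensional $k$-algebra and $0\ne N\in\operatorname{mod}A$. There is a finite-dimensional algebra $\Lambda$ with a $\tau_n$-tilting module $M$ that is not tilting and satisfies
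$$\operatorname{Ext}_\Lambda^{n+1+j}(M,M)\cong\operatorname{Ext}^j_A(N,A)\qquad(j\ge0).$$

*Proof.* Let $B_n=k(0\to1\to\dots\to n)/\mathrm{rad}^2$, and let $S'$ be the simple left $B_n$-module at the vertex $n$. Put
$$\Lambda=\begin{pmatrix}B_n&S'\otimes_kN\\0&A\end{pmatrix},\qquad M=A\oplus P_0\oplus\dots\oplus P_{n-1}\oplus S_0,$$
where $P_j=e_j\Lambda$. Then $\operatorname{rad}P_j=S_{j+1}$ for $j<n$, and $\operatorname{rad}P_n=N$. The only nonprojective summand $S_0$ of $M$ has the minimal resolution
$$\dots\to F_1\to F_0\to P_n\to\dots\to P_0,$$
where $F_\bullet$ is the minimal resolution of $N$ over $A$.

Apply $\operatorname{Hom}(-,X)$ to this resolution.

- For $X=P_j$ with $j<n$, we get an isomorphism $k\to k$ in degrees $j,j+1$.
- For $X=S_0$, we get $k$ in degree $0$.
- For $X=A$, we get $\operatorname{Hom}_A(F_\bullet,A)$, starting in degree $n+1$.

This proves the formula and shows that $\Sigma_n(M)$ is rigid. The thick closure of $\Sigma_n(M)$ contains $A,P_0,\dots,P_{n-1}$ and the complex $P_n\to\dots\to P_0$, hence also $P_n$. So $M$ is $\tau_n$-tilting. Its annihilator is $S'\otimes_kN\ne0$, so it is not tilting. ∎

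For example, take $A=B_r$ with $r\ge1$, and let $N$ be the simple module at the source. Then $\operatorname{Ext}_A^j(N,A)=0$ for $j\ne r$. So the only nonzero self-extension group of $M$ in positive degree lies in degree $n+1+r$.

The preprint [OAI] gives a counterexample to the strong Nakayama conjecture, that is, a nonzero $N$ with $\operatorname{Ext}^j_A(N,A)=0$ for all $j\ge0$. Granting that result, Proposition 7.1 gives a self-orthogonal $\tau_n$-tilting module that is not tilting, for every $n$. For $n=1$ this answers negatively the question studied in [Zh, CLZZ, ZZ]. Nothing else in this paper depends on [OAI].

The following is a valid replacement for the criterion. For $n=1$, related finiteness conditions are studied in [CLZZ, ZZ].

**Proposition 7.2.** Let $M$ be $\tau_n$-tilting over an Artin algebra $\Lambda$, and suppose that $d=\operatorname{fin.dim}\Gamma^{\mathrm{op}}$ is finite. If $\operatorname{Ext}^i_\Lambda(M,M)=0$ for $n+1\le i\le n+1+d$, then $M$ is $n$-tilting over $\Lambda$.

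*Proof.* Let $P$ be the minimal projective resolution of $M$. By (5.1), the differential $\overline{P^{-n-1}}\to\overline{P^{-n}}$ is zero. So $\overline P=\overline{\Sigma_n(M)}\oplus L$, where $L$ lies in degrees $\le-n-1$.

The hypothesis gives $H^i\operatorname{Hom}_\Gamma(L,M)=0$ for all $i\le n+1+d$. Descending induction along an $\operatorname{add}M$-coresolution of $\Gamma$ gives the same vanishing for $\operatorname{Hom}_\Gamma(L,\Gamma)$. Writing $(-)^*=\operatorname{Hom}_\Gamma(-,\Gamma)$, we find that
$$0\to(L^{-n-1})^*\to\dots\to(L^{-n-2-d})^*$$
is exact, with radical maps. It is therefore the minimal projective resolution of the cokernel of its last map.

If $L^{-n-1}\neq0$, that cokernel has projective dimension $d+1$, which is impossible. So $\overline{P^{-n-1}}=0$, and sincerity gives $P^{-n-1}=0$. Now apply (F3). ∎

In the example above, $\Gamma=B_n\times B_r$. For $r\ge n$ we have $d=r$, so the bound $n+1+d$ cannot be lowered.
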